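\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\I{{\mathbb I}}
\def\V{{\mathbb V}}
\def\cF{{\mathcal F}}
\def\fkm{{\mathfrak m}}
\def\Ann{\operatorname{Ann}}
\def\Prim{\operatorname{Prim}}

\title[Finiteness of primitive ideals]{A short proof of the finiteness of
primitive ideals for differential operators on an affine toric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D(R_A)$ be the ring of differential operators on an affine toric
variety, not necessarily normal. We give an elementary proof of Saito's
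theorem that the $\Z^d$-graded simple $D(R_A)$-modules have only finitely
many annihilators, and we show that these are all the prime ideals.
We also give short proofs of his classification theorem and of his
criterion for the simplicity of $D(R_A)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix vectors $a_1,\ldots,a_n$ generating the group $\Z^d$, and write $A$ for
the matrix with these columns. The monoid $\N A$ has semigroup algebra
$R_A$, whose ring of differential operators is denoted by $D(R_A)$.
Neither normality of $R_A$ nor strong convexity of $\R_{\geq0}A$ is assumed.

We give new proofs of the three theorems announced in Saito's paper
\cite{Prim}. The second is the main one.
\begin{enumerate}
\item
One equivalence relation on $\C^d$ classifies both the $A$-hypergeometric
systems and, up to shift, the graded simple $D(R_A)$-modules
(Theorem \ref{thm:class}).
\item
The set $\Prim D(R_A)$ of annihilators of graded simple modules is finite
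(Theorem \ref{thm:finite}).
\item
Simplicity of $D(R_A)$ is equivalent to $\N A$ being scored and satisfying
a sign condition (C2) (Theorem \ref{thm:simple}).
\end{enumerate}
In addition, we prove that every prime ideal belongs to $\Prim D(R_A)$
(Theorem \ref{thm:prime}). So (2) also covers the annihilators of ungraded
simple modules.

For normal $R_A$, the ring $D(R_A)$ was described by Jones \cite{Jones} and
Musson \cite{Musson}. Musson and Van den Bergh \cite{MVdB} introduced the
method of studying primitive ideals through Zariski closures of sets of
weights, on which Sections \ref{sec:modules} and \ref{sec:prim} are based.
Their Theorem 3.2.4 describes all prime ideals, under hypotheses that include
cyclic homogeneous components and a left Noetherian condition.
For general $A$ these hypotheses can fail (see
\cite[Proposition 8.7]{Prim} and \cite{STak}).

Saito's proof of (2) uses finite sets $E_\tau(\alpha)$, attached in
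\cite{Iso} to all faces $\tau$ of the cone. It needs the theorem of Saito and
Traves \cite{ST1} that these sets determine the weights of the simple
modules, a formula for every graded component of an annihilator, and a
face-by-face study of $E_\tau(\alpha)$ as $\alpha$ moves.

We use none of these. The point is that only operators of degree divisible by
a fixed integer $N$ are needed. In such degrees, division with remainder by
$N$ produces operators almost as simple as in the normal case
(Lemma \ref{lem:key}). They involve only the facets, and the holes of $\N A$
never have to be described. We keep two ideas from
\cite[Proposition 7.4 and Lemma 7.5]{Prim}: to move a parameter along the
common kernel of its integral support functions, and to finish with a
subgroup of finite index. Sorting lattice points by truncated values of the
support functions is a device also used in \cite{ST2}.

The paper is arranged as follows. Sections \ref{sec:ring} and
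\ref{sec:modules} set up the ring and its graded simple modules, and
Section \ref{sec:hyp} proves (1). Section \ref{sec:prim} contains two short
lemmas on ideals, from which (2) is derived in Section \ref{sec:finite}.
Section \ref{sec:simple} proves (3), and Section \ref{sec:example} treats an
example. A reader who wants only (2) needs Section \ref{sec:ring},
Lemma \ref{lem:simple}\,(1), Section \ref{sec:prim} and
Subsection \ref{sub:main}. Apart from textbook facts, we quote only two
standard descriptions of differential operators, \eqref{eq:D} and
\eqref{eq:bimodule}; the second is used only for (1).

\section{The ring of differential operators}\label{sec:ring}

Put $S:=\N A$, $R_A=\bigoplus_{b\in S}\C t^b$, $D:=D(R_A)$, and
$s_i:=t_i\,\partial/\partial t_i$. The differential operators on
$\C[t_1^{\pm1},\ldots,t_d^{\pm1}]$ form the domain
$\bigoplus_{a\in\Z^d}t^a\C[s]$, in which
\begin{equation}\label{eq:comm}
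f(s)\,t^a=t^a f(s+a).
\end{equation}
It is standard (see \cite{SS}, \cite{ST1}) that
\begin{equation}\label{eq:D}
D=\Big\{\,P\in\bigoplus_{a\in\Z^d}t^a\C[s]\,:\,P(R_A)\subseteq R_A\,\Big\}.
\end{equation}
The operator $t^ap(s)$ sends $t^b$ to $p(b)t^{a+b}$. Hence
$D=\bigoplus_a D_a$, where
$$
D_a=t^a\,\I(\Omega(a)),\qquad \Omega(a):=\{\,b\in S\,:\,b+a\notin S\,\},
$$
and $\I$ denotes the vanishing ideal in $\C[s]$. In particular $D_0=\C[s]$.

Let $\fkm_\alpha\subset\C[s]$ be the maximal ideal of $\alpha\in\C^d$.
Suppose that $a=\beta-\alpha\in\Z^d$. For $P=t^ap(s)\in D_a$,
$Q=t^{-a}q(s)\in D_{-a}$ and $f\in\C[s]$, the products $QfP$ and $PQ$ are
polynomials in $s$, and \eqref{eq:comm} gives
\begin{equation}\label{eq:link}
(QfP)(\alpha)=q(\beta)f(\beta)p(\alpha),\qquad
(PQ)(\beta)=q(\beta)p(\alpha).
\end{equation}
We call $(P,Q)$ a \emph{link} from $\alpha$ to $\beta$ if $(QP)(\alpha)=1$,
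and write $\alpha\sim\beta$ if a link exists. By \eqref{eq:link}, links can be
reversed and composed, so $\sim$ is an equivalence relation. Let $[\alpha]$
denote the class of $\alpha$. Again by \eqref{eq:link},
\begin{equation}\label{eq:sim}
\alpha\sim\alpha+a\iff
\I(\Omega(a))\not\subseteq\fkm_\alpha\ \text{ and }\
\I(\Omega(-a))\not\subseteq\fkm_{\alpha+a}.
\end{equation}
Thus $\sim$ is the relation of \cite[Section 3]{Prim}.

\section{Graded simple modules}\label{sec:modules}

Set $M(\alpha):=D/D\fkm_\alpha$. By \eqref{eq:comm}, $\C[s]$ acts on its part
of degree $a$ by evaluation at $\alpha+a$. We call this point a \emph{weight}
if that part is nonzero. Distinct degrees have distinct weights, so every
submodule is graded. The part of degree $0$ is the line spanned by the
generator, so a submodule is proper exactly when it misses this line.
Therefore $M(\alpha)$ has a unique simple quotient $L(\alpha)$.

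In the same way the right module ${}^RM(\alpha):=D/\fkm_\alpha D$ has a unique
simple quotient ${}^RL(\alpha)$. Here the part of degree $-a$ has weight
$\alpha+a$.

\begin{lemma}\label{lem:simple}
\begin{enumerate}
\item
Every graded simple left $D$-module is, up to shift, isomorphic to some
$L(\alpha)$.
\item
Both $L(\alpha)$ and ${}^RL(\alpha)$ have $[\alpha]$ as their set of weights.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $L_c$ be a nonzero component of a graded simple module $L$. Each
nonzero $v\in L_c$ generates $L$, so $\C[s]v=L_c$. Thus $L_c$ is a simple
$\C[s]$-module, and $L_c\simeq\C[s]/\fkm_\alpha$ for some $\alpha$. After a
shift, $L$ is a graded simple quotient of $M(\alpha)$, hence is $L(\alpha)$.

(2) Let $v$ be the image of $1$ in $L(\alpha)$, and let $P\in D_a$. By
simplicity, $Pv\neq0$ if and only if $QPv=v$ for some $Q\in D_{-a}$. This
equation says that $(P,Q)$ is a link from $\alpha$ to $\alpha+a$. For
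${}^RL(\alpha)$, use $vQP$ instead.
\end{proof}

\section{$A$-hypergeometric systems}\label{sec:hyp}

Let $W=\C\langle x_1,\ldots,x_n,\partial_1,\ldots,\partial_n\rangle$ be the
Weyl algebra, graded by $\deg x_j=a_j=-\deg\partial_j$. Let $I_A$ be the kernel
of the surjection $\rho:\C[x]\to R_A$, $x_j\mapsto t^{a_j}$. It is spanned by
the $x^u-x^v$ with $Au=Av$. Put $E_i:=\sum_j a_{ij}x_j\partial_j$ and
$$
U_\alpha:=I_AW+\sum_{i=1}^d(E_i-\alpha_i)W,\qquad
{}^RH_A(\alpha):=W/U_\alpha.
$$
The $A$-hypergeometric system is the left module
$H_A(\alpha):=W/\iota(U_\alpha)$, where $\iota$ is the anti-automorphism
exchanging each $x_j$ with $\partial_j$.

By \cite[1.3\,(e)]{SS}, the map $P\mapsto\rho P$ induces an isomorphism
\begin{equation}\label{eq:bimodule}
W/I_AW\simeq D(\C[x],R_A)
\end{equation}
onto the $(D,W)$-bimodule of differential operators from $\C[x]$ to $R_A$.
Since $s_i\rho=\rho E_i$, it follows that
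\begin{equation}\label{eq:tensor}
{}^RH_A(\alpha)\simeq{}^RM(\alpha)\otimes_D D(\C[x],R_A).
\end{equation}

The next proof combines the periodicity argument of \cite[Lemma 5.5]{Prim}
with a crude form of the standard pairs used in \cite[Section 4]{Iso}.
It replaces the appeal to the classification theorem of \cite{Iso}.

\begin{proposition}\label{prop:H}
If ${}^RH_A(\alpha)\simeq{}^RH_A(\beta)$, then $\alpha\sim\beta$.
\end{proposition}

\begin{proof}
For $P\in W_c$ and $\gamma\in\C^n$, write
$P(x^\gamma)=\sum_{Au=c}p_u(\gamma)x^{\gamma+u}$, a finite sum over $u\in\Z^n$
with polynomial coefficients. Put $\widehat P:=\sum_up_u$. Then
\begin{equation}\label{eq:hat}
P\in U_\alpha\cap W_c,\quad A\gamma+c=\alpha
\quad\Longrightarrow\quad\widehat P(\gamma)=0,
\end{equation}
because $I_A$ vanishes at $(1,\ldots,1)$, and $E_i-\alpha_i$ kills $x^\delta$
whenever $A\delta=\alpha$. In particular $1\notin U_\alpha$.

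Right multiplication by $E_i$ acts on the degree $c$ part of $W/U_\beta$ as
the scalar $\beta_i-c_i$. An isomorphism $W/U_\alpha\to W/U_\beta$ therefore
sends $1$ to the class of some $P\in W_a$, where $a=\beta-\alpha\in\Z^d$. Its
inverse sends $1$ to the class of some $Q\in W_{-a}$. Hence
$$
QP-1\in U_\alpha,\qquad Q(x^u-x^v)\in U_\alpha\quad(Au=Av).
$$
If $A\delta=\beta$, the second relation and \eqref{eq:hat} at $\gamma=\delta-u$
give $\widehat Q(\delta)=\widehat Q(\delta-u+v)$. So $\widehat Q$ is constant
on $\delta+(\Z^n\cap\ker A)$. If $A\gamma=\alpha$, the first relation gives
$1=\sum_{Au=a}p_u(\gamma)\widehat Q(\gamma+u)$, and the factors
$\widehat Q(\gamma+u)$ are all equal. Thus $\widehat P$ has no zero on
$A^{-1}(\alpha)$.

On the other hand, $\widehat P$ vanishes on
$X:=\{u\in\N^n:Au+a\notin S\}$, since for $u\in X$ there is no nonzero
polynomial of degree $Au+a$. The set $\N^n\setminus X$ is stable under adding
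$\N^n$. By Dickson's lemma there is $k$ such that membership in $X$ depends
only on the numbers $\min(u_j,k)$. So $X$ is a finite union of sets $u+\N^Y$
with $Y\subseteq\{1,\ldots,n\}$, and $\widehat P$ vanishes on each $u+\C^Y$.
The finitely many affine subspaces $A(u+\C^Y)$ then cover $AX=\Omega(a)$ and
avoid $\alpha$. Hence $\I(\Omega(a))\not\subseteq\fkm_\alpha$. Exchanging
$\alpha$ and $\beta$, we obtain both conditions of \eqref{eq:sim}.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.10]{Prim}}]\label{thm:class}
Let $X$ be any of $H_A$, ${}^RH_A$, $M$, ${}^RM$, $L$, ${}^RL$. Then
$X(\alpha)\simeq X(\beta)$ if and only if $\alpha\sim\beta$.
\end{theorem}

\begin{proof}
Let $(P,Q)$ be a link from $\alpha$ to $\beta$. Then
$$
P\fkm_\alpha=\fkm_\beta P,\quad \fkm_\alpha Q=Q\fkm_\beta,\quad
QP-1\in\fkm_\alpha,\quad PQ-1\in\fkm_\beta.
$$
So right multiplications by $Q$ and $P$ are inverse isomorphisms between
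$M(\alpha)$ and $M(\beta)$. Left multiplications by $P$ and $Q$ do the same for
${}^RM$. The isomorphisms for $L$, ${}^RL$ and, by \eqref{eq:tensor},
${}^RH_A$ follow.

Conversely, an isomorphism for $M$ or ${}^RM$ induces one for $L$ or ${}^RL$,
and then $\alpha\sim\beta$ by Lemma \ref{lem:simple}\,(2). The case ${}^RH_A$
is Proposition \ref{prop:H}, and $\iota$ identifies it with the case $H_A$.
\end{proof}

\section{Primitive ideals}\label{sec:prim}

By Lemma \ref{lem:simple}\,(1),
$$
\Prim D=\{\,\Ann L(\alpha)\,:\,\alpha\in\C^d\,\}.
$$
A two-sided ideal $J$ of $D$ is stable under the operators $[s_i,\,\cdot\,]$,
so it is graded. Let $\V(J_0)\subseteq\C^d$ be the zero set of
$J_0=J\cap\C[s]$.

\begin{lemma}\label{lem:ann}
A two-sided ideal $J$ annihilates $L(\alpha)$ if and only if
$\alpha\in\V(J_0)$.
\end{lemma}

\begin{proof}
Let $v$ be the image of $1$ in $L(\alpha)$. The submodule $JL(\alpha)=Jv$ is
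either $0$ or $L(\alpha)$. It is therefore zero exactly when its degree $0$
part $J_0v=\{f(\alpha)v:f\in J_0\}$ is zero.
\end{proof}

The same proof applies to ${}^RL(\alpha)$. Hence
$\Ann{}^RL(\alpha)=\Ann L(\alpha)$, and right modules give the same set of
ideals.

\begin{lemma}\label{lem:move}
For a two-sided ideal $J$, if $\alpha\in\V(J_0)$ and $\alpha\sim\beta$, then
$\beta\in\V(J_0)$.
\end{lemma}

\begin{proof}
Take a link $(P,Q)$ from $\alpha$ to $\beta$. For $f\in J_0$ we have
$QfP\in J_0$, so $f(\beta)=(QfP)(\alpha)=0$ by \eqref{eq:link}.
\end{proof}

\section{Finiteness}\label{sec:finite}

\subsection{The main theorem}\label{sub:main}

Let $\cF$ be the set of facets of $\R_{\geq0}A$. For $\sigma\in\cF$, let
$F_\sigma$ be the linear form that vanishes on $\sigma$, is nonnegative on
$A$, and maps $\Z^d$ onto $\Z$. The cone is defined by the inequalities
$F_\sigma\geq0$. We fix positive integers $N$ and $K$ with
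\begin{equation}\label{eq:NK}
N(\R_{\geq0}A\cap\Z^d)\subseteq S,\qquad
K\geq N F_\sigma(a_1+\cdots+a_n)\quad(\sigma\in\cF).
\end{equation}
Such an $N$ exists because the monoid $\R_{\geq0}A\cap\Z^d$ is finitely
generated, and each generator is a nonnegative rational combination of the
$a_j$.

\begin{lemma}\label{lem:key}
Let $a\in N\Z^d$. Then $\Omega(a)$ is contained in the zero set of
$$
p_a(s):=\prod_{\sigma\,:\,F_\sigma(a)<0}\ \
\prod_{0\leq m<K-F_\sigma(a)}(F_\sigma(s)-m).
$$
In other words, $t^ap_a(s)\in D$.
\end{lemma}

\begin{proof}
Let $b\in\Omega(a)$. Write $b$ as an $\N$-combination of the $a_j$ and divide
the coefficients by $N$. This gives $b=r+Nq$ with $r,q\in S$ and
$F_\sigma(r)\leq K$ for all $\sigma$. Since $b+a=r+N(q+a/N)$ is not in $S$,
the lattice point $q+a/N$ lies outside the cone, by \eqref{eq:NK}. So
$F_\sigma(Nq+a)<0$ for some $\sigma$. For this facet $F_\sigma(a)<0$ and
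$F_\sigma(b+a)<F_\sigma(r)\leq K$. Hence $p_a(b)=0$.
\end{proof}

Divide $\C$ into the $K+3$ pieces
$$
\C\setminus\Z,\quad \Z_{<0},\quad\{0\},\ \{1\},\ \ldots,\ \{K-1\},\quad
\Z_{\geq K}.
$$
The \emph{type} of $\alpha\in\C^d$ records, for each $\sigma\in\cF$, the piece
containing $F_\sigma(\alpha)$. There are finitely many types.

\begin{lemma}\label{lem:type}
If $\alpha$ and $\beta$ have the same type and $\beta-\alpha\in N\Z^d$, then
$\alpha\sim\beta$.
\end{lemma}

\begin{proof}
Put $a=\beta-\alpha$. If $p_a(\alpha)=0$, then for some $\sigma$ the values
$F_\sigma(\alpha)$ and $F_\sigma(\beta)$ are distinct integers with
$F_\sigma(\alpha)\geq0$ and $F_\sigma(\beta)<K$. Such integers lie in
different pieces. So $p_a(\alpha)\neq0$, and by symmetry
$p_{-a}(\beta)\neq0$. Now apply \eqref{eq:sim}.
\end{proof}

\begin{theorem}[{\cite[Theorem 7.6]{Prim}}]\label{thm:finite}
The ring $D$ has only finitely many ideals of the form $\Ann L(\alpha)$; that
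is, $\Prim D$ is finite.
\end{theorem}

\begin{proof}
It is enough to consider parameters of one fixed type. Let $\cF'$ be the set
of facets at which they take integer values, and let
$\pi:=(F_\sigma)_{\sigma\in\cF'}:\C^d\to\C^{\cF'}$. Their images lie in the
lattice $\pi(\C^d)\cap\Z^{\cF'}$. As $\pi$ is defined over $\Z$, the subgroup
$\pi(N\Z^d)$ has the same rank, and so has finite index. It therefore suffices
to prove that $\Ann L(\alpha)=\Ann L(\beta)$ whenever $\alpha$ and $\beta$ are
of this type and $\pi(\beta-\alpha)\in\pi(N\Z^d)$.

Put $J:=\Ann L(\alpha)$ and
$$
\Gamma:=\{\,\gamma\in\alpha+N\Z^d\,:\,\pi(\gamma)=\pi(\beta)\,\}.
$$
Every $\gamma\in\Gamma$ is of the fixed type, since
$F_\sigma(\gamma)=F_\sigma(\beta)$ for $\sigma\in\cF'$, and
$F_\sigma(\gamma)\in F_\sigma(\alpha)+\Z$ is not an integer for
$\sigma\notin\cF'$. So $\Gamma\subseteq[\alpha]$ by Lemma \ref{lem:type}, and
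$\Gamma\subseteq\V(J_0)$ by Lemmas \ref{lem:ann} and \ref{lem:move}.

The set $\Gamma$ is nonempty, so it is a coset of $N\Z^d\cap\ker\pi$. This
lattice spans $\ker\pi$. Hence $\Gamma$ is Zariski dense in $\beta+\ker\pi$,
and $\beta\in\V(J_0)$. By Lemma \ref{lem:ann},
$\Ann L(\alpha)\subseteq\Ann L(\beta)$. The opposite inclusion follows by
symmetry.
\end{proof}

\subsection{Prime ideals}

This subsection is a supplement, and is not needed for the three theorems of
\cite{Prim}. By Lemma \ref{lem:type}, a coset of $\Z^d$ in $\C^d$ contains at
most $T:=N^d(K+3)^{|\cF|}$ equivalence classes.

\begin{lemma}\label{lem:nil}
Let $I$ and $J$ be two-sided ideals with $(J_0)^e\subseteq I$ for some
$e\geq1$. Then $J^{eT}\subseteq I$.
\end{lemma}

\begin{proof}
Let $y=y_{eT}\cdots y_1$ with each $y_i\in J$ homogeneous. It suffices to
find, for every $\alpha\in\C^d$, a polynomial $g$ with $yg\in I$ and
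$g(\alpha)=1$. Indeed, the ideal $\{g\in\C[s]:yg\in I\}$ then contains $1$.

Among the points $\gamma_i:=\alpha+\deg y_1+\cdots+\deg y_i$
($0\leq i\leq eT$), there are $e+1$ equivalent ones, say with indices
$i_0<\cdots<i_e$. Choose links $(P_l,Q_l)$ from $\gamma_{i_0}$ to
$\gamma_{i_l}$ for $0\leq l\leq e$. In the product $y$, insert the polynomial
$P_lQ_l$ just to the left of the last $i_l$ factors, for each $l$.
By \eqref{eq:comm}, the result is $yg$ with
$g(\alpha)=\prod_l(P_lQ_l)(\gamma_{i_l})=1$. It contains the $e$ consecutive
factors
$$
Q_l\,y_{i_l}\cdots y_{i_{l-1}+1}\,P_{l-1}\qquad(l=e,\ldots,1),
$$
each of which lies in $J$ and has degree $0$. Hence $yg\in I$.
\end{proof}

\begin{theorem}\label{thm:prime}
Every prime ideal of $D$ is of the form $\Ann L(\alpha)$. In particular $D$
has finitely many prime ideals, and all of them are primitive.
\end{theorem}

\begin{proof}
Let $I$ be prime, and let $J$ be the intersection of the ideals
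$\Ann L(\alpha)$ with $\alpha\in\V(I_0)$. There are finitely many of them by
Theorem \ref{thm:finite}. By Lemma \ref{lem:ann}, each contains $I$, and $J_0$
vanishes on $\V(I_0)$. The Nullstellensatz and Lemma \ref{lem:nil} show that a
power of $J$ lies in $I$. Since $I$ is prime, it contains one of these
annihilators, and so equals it.
\end{proof}

\section{Simplicity}\label{sec:simple}

Following \cite{Prim}, put
\begin{align*}
\cF_+(\alpha)&:=\{\,\sigma\in\cF\,:\,F_\sigma(\alpha)\in F_\sigma(S)\,\},\\
\cF_-(\alpha)&:=\{\,\sigma\in\cF\,:\,
F_\sigma(\alpha)\in\Z\setminus F_\sigma(S)\,\}.
\end{align*}
Let $\R_{>0}(\alpha)$ be the open convex cone in $\R^d$ on which $F_\sigma>0$
for $\sigma\in\cF_+(\alpha)$ and $F_\sigma<0$ for $\sigma\in\cF_-(\alpha)$.
Condition (C2) says that $\R_{>0}(\alpha)\neq\emptyset$ for every
$\alpha\in\C^d$. The monoid $S$ is \emph{scored} if it contains every
$b\in\Z^d$ with $\cF_+(b)=\cF$.

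Each monoid $F_\sigma(S)\subseteq\N$ generates $\Z$, so it has finite
complement in $\N$. We enlarge $K$ so that
$\Z_{\geq K}\subseteq F_\sigma(S)$ for all $\sigma$. We also note that
\begin{equation}\label{eq:deep}
b\in\Z^d,\quad F_\sigma(b)\geq K\ \text{ for all }\sigma
\quad\Longrightarrow\quad b\in S.
\end{equation}
To see this, write $b$ as a $\Z$-combination of the $a_j$ and divide the
coefficients by $N$. Then $b=r+Nq$ with $r\in S$, $q\in\Z^d$ and
$F_\sigma(r)\leq K$ for all $\sigma$. So $q$ is in the cone, and $Nq\in S$.

\begin{lemma}\label{lem:facet}
Let $\beta-\alpha=a\in\Z^d$.
\begin{enumerate}
\item
If $\alpha\sim\beta$, then $\cF_\pm(\alpha)=\cF_\pm(\beta)$, and $\alpha\in S$
if and only if $\beta\in S$.
\item
If $S$ is scored and $\cF_+(\alpha)=\cF_+(\beta)$, then $\alpha\sim\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:sim}, $\alpha$ is outside the Zariski closure of $\Omega(a)$.
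In particular $\alpha\in S$ implies $\beta\in S$. Suppose that
$\sigma\in\cF_+(\alpha)\setminus\cF_+(\beta)$, and choose $b\in S$ with
$F_\sigma(b)=F_\sigma(\alpha)$. Then $\Omega(a)$ contains
$b+\N(A\cap\sigma)$, which is Zariski dense in the hyperplane
$F_\sigma=F_\sigma(\alpha)$. This is a contradiction. By symmetry we get
$\cF_+(\alpha)=\cF_+(\beta)$ and $\beta\in S\Rightarrow\alpha\in S$. The
equality for $\cF_-$ follows because $a\in\Z^d$.

(2) As $S$ is scored, $\Omega(a)$ is covered by the finitely many hyperplanes
$F_\sigma=m$ with $m\in F_\sigma(S)$ and $m+F_\sigma(a)\notin F_\sigma(S)$.
None of them contains $\alpha$. Exchange $\alpha$ and $\beta$, and apply
\eqref{eq:sim}.
\end{proof}

\begin{lemma}[cf.\ {\cite[Proposition 8.19]{Prim}}]\label{lem:dense}
The ring $D$ is simple if and only if every class $[\alpha]$ is Zariski dense
in $\C^d$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:simple}\,(2), $\I([\alpha])$ annihilates $L(\alpha)$. So it
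is zero if $D$ is simple.

Conversely, suppose that all classes are dense, and let $J$ be a proper
two-sided ideal. Then $\V(J_0)$ is nonempty, and contains a class by
Lemma \ref{lem:move}. Thus $J_0=0$. For $y\in J\cap D_a$, the element
$t^{-Na}p_{-Na}(s)\,y^N$ lies in $J_0$. Since $D$ is a domain, $y=0$. Hence
$J=0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 8.25]{Prim}}]\label{thm:simple}
The following are equivalent:
\begin{enumerate}
\item $D$ is simple;
\item $S$ is scored and {\rm (C2)} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $\alpha\in\C^d$. By Lemma \ref{lem:dense}, some
$\beta\sim\alpha$ avoids all the hyperplanes $F_\sigma=m$ with
$m\in\{0,\ldots,K-1\}$. By Lemma \ref{lem:facet}\,(1) and the choice of $K$,
\begin{equation}\label{eq:signs}
F_\sigma(\beta)\geq K\quad(\sigma\in\cF_+(\alpha)),\qquad
F_\sigma(\beta)<0\quad(\sigma\in\cF_-(\alpha)).
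\end{equation}
The real part of $\beta$ thus lies in $\R_{>0}(\alpha)$, which proves (C2).
If moreover $\alpha\in\Z^d$ and $\cF_+(\alpha)=\cF$, then $\beta\in S$ by
\eqref{eq:deep}, and $\alpha\in S$ by Lemma \ref{lem:facet}\,(1). So $S$ is
scored.

Assume (2), and let $\alpha\in\C^d$. Every $\beta\in\alpha+\Z^d$ satisfying
\eqref{eq:signs} has $\cF_+(\beta)=\cF_+(\alpha)$, so it lies in $[\alpha]$ by
Lemma \ref{lem:facet}\,(2). Take $\gamma\in\R_{>0}(\alpha)$. For large
$\lambda>0$, the point $\beta=\alpha+a$ satisfies \eqref{eq:signs} for all
lattice points $a$ of $\lambda\gamma+\R_{>0}(\alpha)$. This translate of a
nonempty open cone contains arbitrarily large lattice cubes. Hence $[\alpha]$
is Zariski dense, and Lemma \ref{lem:dense} gives (1).
\end{proof}

\section{An example}\label{sec:example}

Lemmas \ref{lem:simple}\,(2) and \ref{lem:ann} show that
$\Ann L(\alpha)\subseteq\Ann L(\beta)$ exactly when $\beta$ is in the Zariski
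closure of $[\alpha]$. So $\Prim D$ can be found from these closures, without
listing the classes.

\begin{example}[cf.\ {\cite[Example 9.1]{Prim}}]
For
$$
A=\begin{pmatrix}1&1&2&2\\1&2&0&1\end{pmatrix}
$$
the support functions are $F=s_2$ and $G=2s_1-s_2$, and
$$
S=\{\,b\in\Z^2\,:\,F(b)\geq1,\ G(b)\geq0\,\}\cup(2\N\times\{0\}).
$$
Thus $\Omega(a)$ is covered by the lines $F=m$ $(0\leq m\leq-F(a))$ and
$G=m$ $(0\leq m<-G(a))$, with $m\in\Z$. If $a\in2\Z\times\{0\}$, the lines
$G=m$ suffice.

Let $\alpha_2\neq0$. Choose $a\in\Z^2$ so that each of $F(a)$, $G(a)$ is
positive if the corresponding value at $\alpha$ is in $\N$, and negative
otherwise. Then $\alpha\sim\alpha+a$ by \eqref{eq:sim}. So $[\alpha]$ is dense
in $\C^2$.

Let $\alpha_2=0$. The same rule for $G$ gives infinitely many
$a\in2\Z\times\{0\}$ with $\alpha\sim\alpha+a$. If $F(a)<0$, then $\Omega(a)$
has infinitely many points on the line $F=0$, which contains $\alpha$. If
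$F(a)>0$, then $\Omega(-a)$ has infinitely many points on the line $F=F(a)$,
which contains $\alpha+a$. So the closure of $[\alpha]$ is the line $F=0$.

By Theorem \ref{thm:prime}, $D$ has exactly two prime ideals, namely $(0)$ and
$\Ann L(0)$.
\end{example}

\begin{thebibliography}{9}

\bibitem{Jones}
A.~G. Jones, Rings of differential operators on toric varieties,
Proc. Edinburgh Math. Soc. \textbf{37} (1994), 143--160.

\bibitem{Musson}
I.~M. Musson, Differential operators on toric varieties,
J. Pure Appl. Algebra \textbf{95} (1994), 303--315.

\bibitem{MVdB}
I.~M. Musson and M. Van den Bergh, Invariants under tori of rings of
differential operators and related topics,
Mem. Amer. Math. Soc. \textbf{136} (1998), no.~650.

\bibitem{Iso}
M. Saito, Isomorphism classes of $A$-hypergeometric systems,
Compositio Math. \textbf{128} (2001), 323--338.

\bibitem{Prim}
M. Saito, Primitive ideals of the ring of differential operators on an affine
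toric variety, Tohoku Math. J. \textbf{59} (2007), 119--144;
arXiv:math/0505667. Statement numbers refer to the version dated May 31, 2005.

\bibitem{STak}
M. Saito and K. Takahashi, Noetherian properties of rings of differential
operators of affine semigroup algebras,
Osaka J. Math. \textbf{46} (2009), 529--556.

\bibitem{ST1}
M. Saito and W.~N. Traves, Differential algebras on semigroup algebras,
Contemp. Math. \textbf{286} (2001), 207--226.

\bibitem{ST2}
M. Saito and W.~N. Traves, Finite generation of rings of differential
operators of semigroup algebras, J. Algebra \textbf{278} (2004), 76--103.

\bibitem{SS}
S.~P. Smith and J.~T. Stafford, Differential operators on an affine curve,
Proc. London Math. Soc. (3) \textbf{56} (1988), 229--259.

\end{thebibliography}

\end{document}
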